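\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{prop}{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cir}{\Gamma_0}
\newcommand{\INT}{{\rm INT}}
\newcommand{\area}{|\INT(\cir)|}
\newcommand{\mfl}{{\rm MFL}(\cir)}
\newcommand{\mlr}{{\rm MLR}(\cir)}
\newcommand{\lra}{\leftrightarrow}
\newcommand{\kept}{\bar\alpha}

\begin{document}
\title{Phase separation in random cluster models:\\ a short proof of the upper bounds on local deviation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Condition a subcritical planar random cluster model to contain an open circuit that surrounds the origin and has area at least $n^2$. Hammond proved that the outermost such circuit stays within distance $O(n^{1/3}(\log n)^{2/3})$ of the boundary of its convex hull, and that the sides of the hull have length $O(n^{2/3}(\log n)^{1/3})$, with tail bounds for both quantities. His proof depends on a regeneration theorem for the conditioned circuit, which occupies a separate paper. We give a short proof that uses no regeneration structure. We replace an arc of the circuit, instead of the configuration in a region, and for this it is enough that the droplet has no narrow neck. The resulting tail bounds are stronger than the original ones and hold up to the macroscopic scale.
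\end{abstract}

\subsection*{Glossary of notation}
\begin{center}
\begin{tabular}{lll}
$\cir$, $\INT(\cir)$ & the droplet boundary and its interior & Definition \ref{defcir}\\
$\mlr$, $\mfl$ & the two measures of local deviation & Definition \ref{defdev}\\
$Z(A)$ & the probability that $\area\ge A$ & Section \ref{secnot}\\
$s$, $L$, $H$ & the tail exponent and its two length scales & Section \ref{secnot}\\
$X\lesssim Y$ & the inequality $X\le e^{Cs}Y$ & Section \ref{secnot}\\
$\xi$ & the inverse correlation length & Section \ref{secinput}\\
$\alpha$, $\kept$ & the discarded arc and the retained arc & Section \ref{secrepl}
\end{tabular}
\end{center}

\section{Introduction}

A low-temperature planar Ising model that is forced to contain too many minority spins collects the surplus in one droplet. Seen from afar, the droplet has the Wulff shape \cite{dks,is}. Seen closely, its boundary is a diffusive curve. Diffusion and curvature balance on pieces of length about $n^{2/3}$ and height about $n^{1/3}$, where $n$ is the droplet's diameter, and these scales can be detected by comparing the boundary with its convex hull. As in \cite{acc,alex,hamone}, we model the boundary by a large open circuit in a subcritical percolation process.

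Fix $q\ge1$ and $0<\beta<\beta_c$. Let $P$ be the random cluster measure on the edges of $\Z^2$ with these parameters. It is the infinite-volume limit of the measures that weight a configuration by $p^{\#\text{open}}(1-p)^{\#\text{closed}}q^{\#\text{clusters}}$, where $p=1-e^{-2\beta}$.

\begin{definition}\label{defcir}
A circuit $\Gamma$ is a simple closed curve made of edges of $\Z^2$. Its interior is the open set $\INT(\Gamma)$, and its area is $|\INT(\Gamma)|$. Let $\cir$ be the outermost open circuit with the origin in its interior, or the empty set if there is none. Write $P_n=P(\,\cdot\mid\area\ge n^2)$.
\end{definition}

\begin{definition}\label{defdev}
A facet of a circuit is a side of its convex hull. The maximum facet length $\mfl$ is the greatest length of a facet of $\cir$. The maximum local roughness $\mlr$ is the greatest distance from a vertex of $\cir$ to the union of the facets.
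\end{definition}

Alexander \cite{alex} bounded an averaged local roughness by $O(n^{1/3}(\log n)^{2/3})$. For $q=1$, Uzun and Alexander \cite{ua} showed that $\mlr$ is at least of order $n^{1/3}(\log n)^{-2/3}$. Hammond found the exact orders of $\mlr$ and $\mfl$. His upper bounds are in \cite{hamone} and his lower bounds in \cite{hamtwo}; both rely on \cite{hamthr}, where the conditioned circuit is shown to have regeneration sites at logarithmic spacing. D'Alimonte and Panis \cite{dp} have carried his method over to an oriented random walk, for which they also find the size of a typical facet.

We prove the upper bounds in the following form. The constants $c>0$ and $t_0\ge1$ depend only on $\beta$ and $q$, and $n\ge2$ is arbitrary.

\begin{theorem}\label{thmmlr}
For $t_0\le t\le (n/\log n)^{2/3}$,
$$P_n\Big(\mlr\ge n^{1/3}(\log n)^{2/3}\,t\Big)\le\exp\big\{-c\,t^{3/2}\log n\big\}.$$
\end{theorem}

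\begin{theorem}\label{thmmfl}
For $t_0\le t\le (n/\log n)^{1/3}$,
$$P_n\Big(\mfl\ge n^{2/3}(\log n)^{1/3}\,t\Big)\le\exp\big\{-c\,t^{3}\log n\big\}.$$
\end{theorem}

These imply Theorems 1.1 and 1.2 of \cite{hamone}. There, the powers of $t$ are $6/5$ and $3/2$, and the ranges are $t=O(n^{5/36}(\log n)^{-C})$ and $t=o(n^{1/3}(\log n)^{-5/6})$. We do not revisit the lower bounds, or the extension to area exactly $n^2$ that is sketched in \cite{hamone}.

\subsection{An overview of the argument}

The overall plan is Hammond's. A long facet lets us capture extra area cheaply, and extra area is unlikely, so facets are short. A deep excursion beneath a short facet is then an unlikely Gaussian fluctuation. What we change is the way each step is carried out.

In \cite{hamone}, the whole configuration in a sector is resampled. The circuit must then cross each side of the sector only once, and this is why regeneration sites are needed. Suppose instead that we split $\cir$ at any two of its vertices $x$ and $y$ into arcs $\alpha$ and $\kept$. When $q=1$, the BK inequality factors out the cost of $\alpha$, and the FKG inequality lets us insert a new path from $x$ to $y$. Neither step is affected by backtracking.

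For $q>1$, the BK inequality is available for events that occur in different clusters. If the droplet has no narrow neck, we can put $\alpha$ and $\kept$ in different clusters by closing a few edges around $x$ and $y$. The absence of necks also prevents the new path from pinching off much of the droplet. Such necks were first excluded by Alexander \cite[Theorem 2.1]{alex}, who called them bottlenecks. We give a direct proof of the quantitative statement that we need.

The one replacement lemma is then applied three times. Replacing the arc beneath a facet by a path near a low tent gains area. Cutting off a cap at the point of $\cir$ farthest from the origin bounds the area-excess. Replacing a deep excursion by a path near its facet bounds the roughness.

\subsection{The source of the logarithmic corrections}

A tent of height $h$ on a facet of length $\ell$ costs a factor $e^{-Ch^2/\ell}$. It gains area of order $h\ell$, which is worth a factor $e^{ch\ell/n}$. Taking $h$ to be a small multiple of $\ell^2/n$ shows that the facet has probability at most $e^{-c\ell^3/n^2}$. This outweighs polynomial errors once $\ell^3/n^2$ is a large multiple of $\log n$. An excursion of depth $d$ beneath such a facet costs $e^{-cd^2/\ell}$, which does the same once $d^2/\ell$ is a large multiple of $\log n$.

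\subsection{The structure of the paper}

Section \ref{sectools} states the results that we quote and derives some elementary tools. Section \ref{secneck} excludes necks. Section \ref{secfacet} proves the replacement lemma and applies it to a facet. Section \ref{secexc} treats the area-excess and proves Theorem \ref{thmmfl}, and Section \ref{secmlr} proves Theorem \ref{thmmlr}. No result of \cite{hamone,hamtwo,hamthr} is used.

\section{Notation and tools}\label{sectools}

\subsection{Notation}\label{secnot}

We identify a configuration $\omega$ with its set of open edges. A path is a self-avoiding lattice path, viewed either as a set of edges or as a curve. We write $N_r(U)$ for the closed Euclidean $r$-neighbourhood of $U\subseteq\R^2$, and $B_r=N_r(\{0\})$. Set
$$Z(A)=P\big(\area\ge A\big).$$

Throughout, $s$ is a parameter with $\log n\le s\le\epsilon n$. The constant $\epsilon>0$ is taken as small as each statement requires; in particular, $n$ is large. Put $L=(n^2s)^{1/3}$ and $H=(ns^2)^{1/3}$, so that
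\begin{equation}\label{scales}
s\le H\le L\le\epsilon^{1/3}n,\qquad H^2=Ls,\qquad L^2=nH,\qquad LH=ns .
\end{equation}
Positive constants $c$ and $C$ may change from line to line. They depend only on $\beta$, $q$ and constants already fixed. We write $X\lesssim Y$ for $X\le e^{Cs}Y$. This notation absorbs any fixed power of $n$.

We use the following standard planar facts. The interior of $\cir$ contains the interior of any open circuit whose interior it meets. No open path running outside $\cir$ joins two distinct vertices of $\cir$. The event $\{\cir=\Gamma\}$ is determined by the edges on or outside $\Gamma$. Finally, a closed lattice walk with nonzero winding number about a point contains a circuit surrounding that point.

\subsection{Known results on the subcritical model}\label{secinput}

We use the FKG inequality, the domain Markov property, comparison of boundary conditions and bounded energy; see \cite{grimmett}. We also quote three results.

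\medskip\noindent{\bf Exponential decay.} In a box of radius $k$ with wired boundary condition, the centre is connected to the boundary with probability at most $Ce^{-ck}$ (\cite{bdc} with \cite[Appendix]{civ}). Consequently the cluster of a given vertex has $k$ or more vertices with probability at most $Ce^{-ck}$ \cite[Section 5.6]{grimmett}.

\medskip\noindent{\bf The two-point function.} By \cite[Theorems A and B]{civ}, there is a norm $\xi$ such that
\begin{equation}\label{oz}
c\,|x|^{-1/2}e^{-\xi(x)}\le P(0\lra x)\le Ce^{-\xi(x)},\qquad x\in\Z^2\setminus\{0\},
\end{equation}
and $\xi$ is the support function of a convex body whose boundary is analytic with positive curvature. Thus $\xi-c|\cdot|$ and $C|\cdot|-\xi$ are convex. Being homogeneous, they are subadditive, which gives the sharp triangle inequality and its converse:
\begin{equation}\label{sti}
c\,\big(|u|+|v|-|u+v|\big)\le\xi(u)+\xi(v)-\xi(u+v)\le C\big(|u|+|v|-|u+v|\big).
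\end{equation}

\medskip\noindent{\bf The leading-order cost of a droplet.} There is a constant $w_1\in(0,\infty)$ such that
\begin{equation}\label{wulff}
\log Z(A)=-\big(w_1+o(1)\big)\sqrt A\qquad\text{as }A\to\infty.
\end{equation}
See \cite[Theorem 4.1 and Section 5]{alex}, which is phrased in terms of the dual model. (Circuits there may touch themselves. The upper bound on $Z$ holds a fortiori for ours, and the lower bound is proved by surrounding a convex polygon, which produces a circuit in our sense.) We use (\ref{wulff}) only to rule out a droplet with two macroscopic lobes.

\medskip
We record three simple consequences. First, fix $r=C_0\log n$ with $C_0$ large. By exponential decay and a union bound, for any $U\subseteq\R^2$ and any states of the edges contained in $U$,
\begin{equation}\label{screen}
P\big(\text{no vertex of }B_{n^3}\setminus N_r(U)\text{ is connected to }U\ \big|\ \text{these states}\big)\ge1/2 .
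\end{equation}

Second, let $\mathcal C$ be the open cluster containing $\cir$. If $\mathcal C$ has $k$ vertices then $\cir\subseteq B_k$. Since $Z(2n^2)\ge e^{-Cn}$, we may fix $K\ge1$ so that
\begin{equation}\label{volume}
P\big(\mathcal C\text{ has more than }Kn\text{ vertices}\big)\le e^{-n}Z(2n^2).
\end{equation}

Third, for every $A$,
\begin{equation}\label{transl}
P\big(\text{some open circuit in }B_{n^2}\text{ has area at least }A\big)\le Cn^4Z(A).
\end{equation}
To see this, sum over a vertex of the circuit, translate it to the origin, and use FKG to open the boundary of $[-1,1]^2$.

\subsection{Decoupling across a cut}

For a finite vertex set $S$, let $\omega_S$ be the set of open edges connected to $S$. Given $\omega_S$, the rest of the configuration has free boundary condition, so it is stochastically dominated by $P$. Hence, for increasing events $E_1$ and $E_2$,
\begin{equation}\label{bk}
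P\big(\omega_S\in E_1,\ \omega\setminus\omega_S\in E_2\big)\le P(E_1)P(E_2).
\end{equation}
This substitute for the BK inequality is well known; see \cite{bc,bg} for results of this kind. We combine it with bounded energy.

\begin{lemma}\label{lemcut}
Let $F$ be a finite set of edges, and let $E_1,E_2$ be increasing events. Let $G$ be the event that there are sets $W_1,W_2\subseteq\omega\setminus F$ such that
\begin{enumerate}
\item[(i)] $W_1\cup F\in E_1$ and $W_2\cup F\in E_2$;
\item[(ii)] each component of $W_1$ contains an endpoint of an edge of $F$;
\item[(iii)] no component of $\omega\setminus F$ meets both $W_1$ and $W_2$.
\end{enumerate}
Then $P(G)\le C^{|F|}P(E_1)P(E_2)$.
\end{lemma}

\begin{proof}
Put $E_j'=\{\omega:\omega\cup F\in E_j\}$. The events $G$ and $E_j'$ do not depend on the edges of $F$. Bounded energy therefore gives $P(G)\le C^{|F|}P(G,\,F\text{ closed})$ and $P(E_j')\le C^{|F|}P(E_j)$. Suppose that $G$ occurs and $F$ is closed, and let $S$ be the set of vertices common to $W_1$ and $F$. Then $\omega_S\in E_1'$ and $\omega\setminus\omega_S\in E_2'$. Sum (\ref{bk}) over the at most $4^{|F|}$ choices of $S$.
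\end{proof}

\subsection{Fluctuation of point-to-point connections}

\begin{lemma}\label{lemthree}
Let $x\ne y$ and $z$ be vertices in $B_{n^2}$, and let $d$ be the distance from $z$ to the segment $[x,y]$. Then
$$P(x\lra y\lra z)\le n^C\exp\Big\{-\xi(x-y)-\frac{c\,d^2}{|x-y|+d}\Big\}.$$
\end{lemma}

\begin{proof}
Suppose that increasing events $E_1,E_2$ depend on the edges in sets $U_1,U_2\subseteq B_{Cn^2}$ at distance more than $2r+2$. By (\ref{screen}), given $E_1\cap E_2$, the two sets are unconnected with probability at least $1/2$. So (\ref{bk}), with $S=U_1\cap\Z^2$, gives $P(E_1\cap E_2)\le2P(E_1)P(E_2)$.

Set $\rho_z=\frac12\big(\xi(x-z)+\xi(z-y)-\xi(x-y)\big)$, and define $\rho_x,\rho_y$ symmetrically. The $\xi$-balls with these radii about $x,y,z$ are mutually tangent. Reduce each radius by $C\log n$, so that the balls are more than $2r+2$ apart, and ignore any ball that vanishes. If $x\lra y\lra z$, then each centre $v$ is connected, within its ball, to a vertex adjacent to the complement of that ball. By (\ref{oz}), this has probability at most $n^Ce^{-\rho_v}$. Hence
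$$P(x\lra y\lra z)\le n^Ce^{-\rho_x-\rho_y-\rho_z}=n^Ce^{-\xi(x-y)-\rho_z}.$$
Conclude by (\ref{sti}) and the elementary bound $|x-z|+|z-y|-|x-y|\ge d^2/(|x-y|+d)$.
\end{proof}

\begin{lemma}\label{lemtube}
There is a constant $C_1\ge1$ with the following property. Let $s\le\ell\le2Kn$ and $w=C_1\sqrt{\ell s}$. Let $T$ be a polygonal line between distinct vertices $x,y\in B_{Kn}$, formed of one or two segments, each of length at most $\ell$. Write $\xi(T)$ for its $\xi$-length. Then
$$P\big(\text{some open path in }N_w(T)\text{ joins }x\text{ to }y\big)\gtrsim e^{-\xi(T)}.$$
\end{lemma}

\begin{proof}
Suppose first that $T=[x,y]$. If $x$ and $y$ are connected, but not within $N_w(T)$, then both are connected to a vertex at distance between $w$ and $w+1$ from $T$. Since $w^2/(\ell+w)\ge C_1s/2$, Lemma \ref{lemthree} bounds the probability of this by $n^Ce^{-cC_1s}e^{-\xi(T)}$. For large $C_1$, this is less than half the lower bound in (\ref{oz}). For two segments, round the corner to a lattice point, apply FKG, and enlarge $C_1$.
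\end{proof}

\section{The absence of necks: Proposition \ref{propreg}}\label{secneck}

A \emph{crosscut} of a circuit $\Gamma$ is a path that joins two distinct vertices of $\Gamma$ and otherwise lies in $\INT(\Gamma)$. Its endpoints divide $\Gamma$ into two arcs. Each arc forms a circuit with the crosscut, and the interiors of these two circuits are the \emph{sides} of the crosscut.

\begin{definition}\label{defreg}
A circuit $\Gamma\subseteq B_{Kn}$ is regular if, for every $b\ge0$ and every crosscut $\pi\subseteq N_b(\Gamma)$, one of the two arcs determined by $\pi$ lies in $N_{M(b+s)}(\pi)$.
\end{definition}

\begin{prop}\label{propreg}
The constant $M$ may be fixed so that, for $n^2\le A\le2n^2$,
$$P\big(\area\ge A,\ \cir\text{ is not regular}\big)\le e^{-2s}Z(A).$$
\end{prop}

We will cut off the smaller lobe at a neck. A lobe of diameter $d$ costs $e^{-cd}$ and has area at most $d^2$. The next lemma recovers this area at the lower cost $e^{-Cd^2/n}$. Like the shift operations of \cite{hamone}, it works by translating part of the circuit.

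\subsection{Stretching a circuit}

\begin{lemma}\label{lemgrow}
For $n^2/2\le A\le2n^2$ and $0\le a\le n^2$, we have $Z(A)\le n^Ce^{Ca/n}Z(A+a)$.
\end{lemma}

\begin{proof}
By (\ref{volume}), with probability at least $Z(A)/2$ we have $\area\ge A$ while $\mathcal C$ has at most $Kn$ vertices. For $i\in\Z$, let $F_i$ be the set of edges of $\mathcal C$ that cross the line $\{i+\frac12\}\times\R$, and let $\phi_i$ be the length of the part of this line inside $\cir$. Then $\sum_i\phi_i\ge n^2/2$ and $\sum_i|F_i|\le Kn$. So some $i$ satisfies $\phi_i\ge n|F_i|/(2K)>0$. As $\phi_i\le2Kn$, this $i$ has
$$|F_i|\le4K^2\qquad\text{and}\qquad\phi_i\ge n/(2K).$$

Record the following data: $i$; the set $F_i$; which edges of $F_i$ belong to $\cir$; how these edges are paired by the pieces of $\cir$ on each side of the line; and the area of the part of $\INT(\cir)$ to its left. There are at most $n^C$ possible records. Fix one that arises with probability at least $n^{-C}Z(A)$. It determines $\phi_i$.

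Consider all circuits in $B_{Kn}$ of area at least $A$ that have the recorded crossings, pairings and left area. Let $E_1$ be the event that the part of one of them to the left of the line, excluding the crossing edges, is open. Define $E_2$ likewise on the right. Lemma \ref{lemcut} applies with $F=F_i$ and with $W_1,W_2$ the left and right parts of $\cir$. It gives $P(E_1)P(E_2)\ge n^{-C}Z(A)$.

Let $k=\lceil2Ka/n\rceil$, and extend each recorded crossing edge to the right by $k$ units. By FKG, with probability at least $n^{-C}e^{-Ck}Z(A)$, these segments are open, $E_1$ occurs, and the translate of $E_2$ by $(k,0)$ occurs. The resulting pieces form a single circuit, because the pairings are the recorded ones. Counting crossings of horizontal rays shows that its interior consists of the old left interior, the translated right interior, and rectangles of total area $k\phi_i\ge a$. Its area is thus at least $A+a$, and (\ref{transl}) completes the proof.
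\end{proof}

\subsection{Proof of Proposition \ref{propreg}}

Call a crosscut with $m$ edges a \emph{neck} if both of its sides have diameter greater than $M_0(m+s)$. The constant $M_0\ge1$ is chosen below, and $M=5M_0$.

\medskip\noindent{\bf A circuit $\Gamma\subseteq B_{Kn}$ with no neck is regular.}
Let $\pi\subseteq N_b(\Gamma)$ be a crosscut with vertices $v_0,\dots,v_k$. Join each $v_j$ to $\Gamma$ by a shortest lattice path, and call its endpoint $p_j$. This path has at most $\sqrt2\,b$ edges. If $p_j\ne p_{j+1}$, then the walk from $p_j$ through $v_j$ and $v_{j+1}$ to $p_{j+1}$ contains a crosscut from $p_j$ to $p_{j+1}$ with at most $3b+1$ edges. As this is not a neck, $p_j$ and $p_{j+1}$ are joined by an arc of $\Gamma$ of diameter at most $M_0(3b+1+s)$. The union of these arcs is connected, contains $v_0$ and $v_k$, and lies in $N_{M(b+s)}(\pi)$. It therefore contains one of the two arcs determined by $\pi$.

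\medskip\noindent{\bf Necks are unlikely.}
Suppose that $\cir\subseteq B_{Kn}$ has area at least $A$ and has a neck $\sigma$ with $m$ edges. Let $D_1,D_2$ be the sides of $\sigma$, with $|D_1|\ge|D_2|$. Put $a=\min\{|D_2|,A/2\}$ and $d={\rm diam}(D_2)$. Then
$$|D_1|\ge A-a,\qquad a\le d^2,\qquad M_0(m+s)<d\le2Kn.$$
For each $m$ there are at most $n^C4^m$ choices of $(\sigma,a,d)$. Fix one.

Let $F$ consist of the edges with an endpoint on $\sigma$, and let $W_j$ consist of the edges of $\partial D_j$ not in $F$. An open path from $W_1$ to $W_2$ avoiding $F$ would pass from one arc to the other, either inside $\cir$ or outside it. The first is prevented by $\sigma$, and the second is impossible because $\cir$ is outermost. So Lemma \ref{lemcut} applies. We take $E_1$ to be the event that $B_{Kn}$ contains an open circuit of area at least $A-a$, and $E_2$ the event that it contains one of area at least $a$ and diameter at least $d$. By (\ref{oz}) and (\ref{transl}), our choice of $(\sigma,a,d)$ has probability at most
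$$n^CC^m\,Z(A-a)\min\{e^{-cd},Z(a)\}.$$

We claim that this is at most $n^CC^me^{-c'd}Z(A)$ for a constant $c'>0$. If $a\le\delta^2n^2$, then $a/n\le\delta d$, and the claim follows from Lemma \ref{lemgrow} once $\delta$ is fixed small enough. If $\delta^2n^2<a\le A/2$, then $\sqrt{A-a}+\sqrt a-\sqrt A\ge cn$. In this case (\ref{wulff}) gives $Z(A-a)Z(a)\le e^{-cn}Z(A)$, and the claim follows because $d\le2Kn$.

Summing over $(\sigma,a,d)$ and using (\ref{volume}), we bound the probability in the proposition by
$$\Big(e^{-n}+n^C\sum_{m\ge1}C^me^{-c'M_0(m+s)}\Big)Z(A).$$
This is at most $e^{-2s}Z(A)$ when $M_0$ is large. \qed

\section{Trading a long facet for area: Proposition \ref{propfacet}}\label{secfacet}

\begin{prop}\label{propfacet}
There is a constant $C_2\ge1$ such that, if $\ell>0$ and $C_2\sqrt{\ell s}\le h\le\ell/2$, then
$$P\big(\area\ge n^2,\ \cir\text{ is regular},\ \mfl=\ell\big)\lesssim e^{Ch^2/\ell}\,Z\big(n^2+h\ell/10\big).$$
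\end{prop}

We first prove two lemmas, which will also serve in the later sections. In both, $x,y,T,\ell$ and $w$ are as in Lemma \ref{lemtube}, and a \emph{new path} is any path from $x$ to $y$ in $N_w(T)$.

\subsection{The arc replacement lemma}\label{secrepl}

\begin{lemma}\label{lemrepl}
Let $z$ be a vertex, and let $\mathcal M$ be a set of regular circuits through $x$, $y$ and $z$. For each $\Gamma\in\mathcal M$, let the two arcs between $x$ and $y$ be labelled $\alpha$ and $\kept$, with $z\in\alpha$. Suppose that, for each $\Gamma\in\mathcal M$ and each new path $\gamma$, the set $\kept\cup\gamma$ contains a circuit of area at least $A$. Then
$$P(\cir\in\mathcal M)\lesssim e^{\xi(T)}\,P(x\lra y\lra z)\,Z(A).$$
\end{lemma}

\begin{proof}
Let $E$ be the event that $\kept$ is open for some $\Gamma\in\mathcal M$. By FKG, Lemma \ref{lemtube} and (\ref{transl}), we have $P(E)e^{-\xi(T)}\lesssim Z(A)$. It remains to show that
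\begin{equation}\label{arcbk}
P(\cir\in\mathcal M)\lesssim P(x\lra y\lra z)\,P(E).
\end{equation}

Condition on $\cir=\Gamma$ and apply (\ref{screen}) with $U=\R^2\setminus\INT(\Gamma)$. At the cost of a factor of two, we may then assume that every open crosscut of $\cir$ lies in $N_{r+1}(\cir)$.

Let $R=\lceil M(r+1+s)\rceil$, and let $Q_x,Q_y$ be the closed lattice squares of side $2R$ centred at $x$ and $y$. Let $F$ consist of the edges with an endpoint on $\partial Q_x\cup\partial Q_y$, together with the edges of the horizontal segments of length $2R$ running rightwards from $x$, $y$ and $z$. Then $|F|\le Cs$. Let $W_1$ be the set of edges of $\alpha\setminus F$ outside the two squares, and let $W_2=\kept\setminus F$. We check the conditions of Lemma \ref{lemcut} for $E_1=\{x\lra y\lra z\}$ and $E_2=E$.

The set $W_1\cup F$ connects $x$, $y$ and $z$, because the visits of $\alpha$ to the squares can be rerouted along their boundaries and the three segments. Also $W_2\cup F\supseteq\kept$, and each component of $W_1$ ends at an edge of $F$. This gives (i) and (ii).

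If (iii) failed, some open path $\pi$ disjoint from both squares would run from $\alpha$ to $\kept$ and meet $\cir$ only at its ends. Since $\cir$ is outermost, $\pi$ would be a crosscut, and so would lie in $N_{r+1}(\cir)$. One of its arcs contains $x$ and the other contains $y$. By regularity, $\pi$ would come within distance $R$ of $x$ or $y$, a contradiction. Thus Lemma \ref{lemcut} gives (\ref{arcbk}).
\end{proof}

\subsection{The region enclosed after replacement}

\begin{lemma}\label{lemface}
Let $\Gamma$ be a regular circuit through $x$ and $y$, with interior $D$, and suppose that $T\cap D\subseteq N_b(\Gamma)$. Set $\rho=w+M(b+w+s)$ and $N=N_\rho(T)$. Let $\gamma$ be a new path.
\begin{enumerate}
\item[(a)] The set $D\setminus N$ lies in a single component of $D\setminus\gamma$.
\item[(b)] Let $\kept$ be an arc of $\Gamma$ between $x$ and $y$. If the closed curve formed by $\kept$ and $T$ has nonzero winding number about a point $v\notin N\cup\kept$, then $\kept\cup\gamma$ contains a circuit surrounding the component of $v$ in $\R^2\setminus(\kept\cup\gamma)$.
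\end{enumerate}
\end{lemma}

\begin{proof}
The set $N$ is a union of at most two convex sets with a common point, so it is star-shaped. Hence a closed curve in $N$ winds around no point outside $N$. In particular, replacing $T$ by $\gamma$ leaves the winding number about $v$ unchanged, which proves (b).

The part of $\gamma$ in $D$ consists of crosscuts that are disjoint in $D$. Any two components of $D\setminus\gamma$ lie on opposite sides of one of these crosscuts, say $\pi$. Each point of $\pi$ is within distance $w$ of a point that is outside $D$ or in $N_b(\Gamma)$, so $\pi\subseteq N_{b+w}(\Gamma)$. By regularity, one of the arcs determined by $\pi$ lies in $N$. The corresponding side of $\pi$ then lies in $N$ too. So at most one component of $D\setminus\gamma$ is not contained in $N$, which proves (a).
\end{proof}

\subsection{Proof of Proposition \ref{propfacet}}

The hypothesis gives $s\le\ell$, and we may assume that $\ell\le2Kn$. At polynomial cost, fix the endpoints $x,y$ of a longest facet and the side of it on which the circuit lies. Let $\mathcal M$ be the set of regular circuits of area at least $n^2$ with these data. Choose Euclidean coordinates in which $x=(-\ell/2,0)$, $y=(\ell/2,0)$, and these circuits lie in the closed lower half-plane. Let $T$ be the tent from $x$ through $(0,h)$ to $y$. By (\ref{sti}),
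\begin{equation}\label{tent}
\xi(T)\le\xi(x-y)+Ch^2/\ell .
\end{equation}

We use Lemma \ref{lemface} with $b=0$. Then $\rho\le C\sqrt{\ell s}$, so for large $C_2$ we have $\rho<h/3$ and $|N|\le h\ell/40$. Let $\Delta$ be the open triangle with vertices $(\pm\ell/4,0)$ and $(0,h/2)$, and let $V$ be the downward ray from $(0,h/4)$. Both are at distance at least $h/3$ from $T$, so both avoid $N$.

Take $\Gamma\in\mathcal M$, with interior $D$. The tent meets $\overline D$ only at $x$ and $y$. So $\Gamma\cup T$ has two bounded faces: $D$, and a face $D'\supseteq\Delta$ bounded by $T$ and one arc of $\Gamma$. Call this arc $\alpha$ and the other $\kept$. The simple closed curve $\kept\cup T$ surrounds both faces.

Let $\gamma$ be a new path. The ray $V$ first leaves $D'$ at a point of $\alpha\setminus N$. A small disc about this point avoids $\kept\cup\gamma$ and meets $D\setminus N$. By Lemma \ref{lemface}(a), the sets $\Delta$ and $D\setminus N$ therefore lie in one component of $\R^2\setminus(\kept\cup\gamma)$. By Lemma \ref{lemface}(b), some circuit in $\kept\cup\gamma$ surrounds this component. Its area is at least
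$$|D|+|\Delta|-|N|\ge n^2+h\ell/8-h\ell/40=n^2+h\ell/10 .$$
Now apply Lemma \ref{lemrepl} with $z=x$, and use (\ref{oz}) and (\ref{tent}). \qed

\section{Exponential decay of the area-excess}\label{secexc}

The next result corresponds to the area-excess estimate in Section 4 of \cite{hamone}, which is proved there by excising a strip.

\begin{prop}\label{propexc}
For $C\log n\le t\le cn$, we have $Z(n^2+tn)\le e^{-ct}Z(n^2)$.
\end{prop}

\subsection{Straightening an arc}

\begin{lemma}\label{lemstraight}
Let $s\le\ell\le n$, $0\le b\le\ell$ and $d>0$. Let $G$ be the event that $\cir$ is regular, has area at least $A$, and has distinct vertices $x,y$ such that
\begin{itemize}
\item $|x-y|\le\ell$ and $[x,y]\cap\INT(\cir)\subseteq N_b(\cir)$;
\item each of the two arcs between $x$ and $y$ has a vertex at distance at least $d$ from $[x,y]$.
\end{itemize}
For a suitable constant $C_3$, if $A'=A-C_3\ell\,(b+\sqrt{\ell s})$ is positive, then
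$$P(G)\lesssim\exp\Big\{-\frac{c\,d^2}{\ell+d}\Big\}\,Z(A').$$
\end{lemma}

\begin{proof}
Fix $x$ and $y$ at polynomial cost, and take $T=[x,y]$. Choose $C_3$ so that the set $N$ of Lemma \ref{lemface} has area at most $A-A'$. For each circuit under consideration, with interior $D$, choose a point $v\in D\setminus N$. The circuit winds once around $v$, so one of its two arcs, closed up by $T$, has nonzero winding number about $v$. Call this arc $\kept$ and the other $\alpha$. By Lemma \ref{lemface}, for every new path $\gamma$ there is a circuit in $\kept\cup\gamma$ surrounding $D\setminus N$. Its area is at least $A'$.

At further polynomial cost, fix a vertex $z\in\alpha$ at distance at least $d$ from $T$. Lemmas \ref{lemrepl} and \ref{lemthree} give the result.
\end{proof}

\subsection{Proof of Proposition \ref{propexc}}

Let $\lambda\ge1$ be a constant to be chosen, and set
$$d=\lambda H,\qquad b=d+1,\qquad\ell=4\sqrt{Knd}=4\sqrt{K\lambda}\,L.$$
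We first show that every circuit $\Gamma\subseteq B_{Kn}$ of area at least $n^2$ has vertices $x,y$ as in Lemma \ref{lemstraight}.

Let $z$ be a vertex of $\Gamma$ farthest from the origin. Define the depth of a point $v$ to be $|z|-\langle v,z\rangle/|z|$. Points on or inside $\Gamma$ have nonnegative depth. Some vertex $z'$ of $\Gamma$ has depth at least $2d+1$, since otherwise the area would be at most $2Kn(2d+1)$, which is less than $n^2$ for small $\epsilon$.

Follow $\Gamma$ from $z$ in each direction as far as the first vertex of depth at least $d$. Call these vertices $x$ and $y$. All points of $[x,y]$ have depth in $[d,d+1]$, so those inside $\Gamma$ lie in $N_b(\Gamma)$. The vertices $z$ and $z'$ lie on different arcs, and both are at distance at least $d$ from $[x,y]$. Finally, $|x|\le|z|$ implies that $|x-z|^2\le2|z|(d+1)\le4Knd$. The same holds for $y$, so $|x-y|\le\ell$.

For small $\epsilon$ we have $d<b\le\ell\le n$. By (\ref{scales}),
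$$\frac{d^2}{\ell+d}\ge\frac{\lambda^{3/2}s}{8\sqrt K}\qquad\text{and}\qquad C_3\ell\,(b+\sqrt{\ell s})\le\mu ns,$$
where $\mu$ is a constant depending on $\lambda$. Take $A=n^2+\mu ns$, which is at most $2n^2$ for small $\epsilon$. Proposition \ref{propreg} and Lemma \ref{lemstraight} give
$$Z(A)\le e^{-2s}Z(A)+e^{Cs-c\lambda^{3/2}s}Z(n^2).$$
Fixing $\lambda$ large, we obtain $Z(n^2+\mu ns)\le e^{-s}Z(n^2)$ for $\log n\le s\le\epsilon n$. Now put $t=\mu s$. \qed

\subsection{Proof of Theorem \ref{thmmfl}}

We show that, for a large constant $\lambda_1$,
\begin{equation}\label{mflbd}
P_n\big(\mfl\ge\lambda_1L\big)\le2e^{-2s}.
\end{equation}
By Proposition \ref{propreg}, it is enough to bound the contribution of regular circuits by $e^{-2s}$. For these, $\mfl$ takes at most $Cn^2$ values $\ell$ in $[\lambda_1L,2Kn]$. Given such a value, put $u=\ell^3/n^2$ and $h=\delta\ell^2/n$. Then
$$\lambda_1^3s\le u\le8K^3n,\qquad h^2/\ell=\delta^2u,\qquad h\ell=\delta un,\qquad h/\sqrt{\ell s}\ge\delta\lambda_1^{3/2}.$$
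If $\delta$ is small, and $\lambda_1$ is large in terms of $\delta$, then Proposition \ref{propfacet} applies, and so does Proposition \ref{propexc} with $t=\delta u/10$. Together they give
$$P_n\big(\cir\text{ is regular},\ \mfl=\ell\big)\le\exp\big\{Cs+C\delta^2u-c\delta u\big\}.$$
Fix $\delta$ so that also $C\delta\le c/2$. The right-hand side is then at most $\exp\{Cs-c\delta\lambda_1^3s/2\}$. Taking $\lambda_1$ large and summing over $\ell$ proves (\ref{mflbd}).

To deduce the theorem, take $t_0\ge\max\{\lambda_1,1/\epsilon\}$ and $s=(t/t_0)^3\log n$. The assumed range of $t$ gives $\log n\le s\le\epsilon n$, and $n^{2/3}(\log n)^{1/3}t=t_0L$. So the probability in question is at most $2e^{-2s}\le e^{-s}$. \qed

\section{From short facets to small local roughness}\label{secmlr}

\noindent{\bf Proof of Theorem \ref{thmmlr}.}
Let $\lambda_2\ge1$ be a constant to be chosen. Suppose that $\cir$ is regular, that $\mfl\le\lambda_1L$, and that some vertex $z$ of $\cir$ is at distance at least $\lambda_2H$ from every facet.

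Follow $\cir$ from $z$ in each direction as far as the first extreme point of its convex hull. Call these points $x$ and $y$. The arc between them that avoids $z$ contains all the extreme points. The segment $[x,y]$ is a facet: otherwise this arc would join extreme points on opposite sides of $[x,y]$, and would have to cross the arc through $z$. Hence $|x-y|\le\lambda_1L$, the segment avoids $\INT(\cir)$, and $z$ is at distance at least $\lambda_2H$ from it. Distance to a segment is a convex function, so some extreme point is at least as far from $[x,y]$ as $z$ is.

We may therefore apply Lemma \ref{lemstraight} with $A=n^2$, $\ell=\lambda_1L$, $b=0$ and $d=\lambda_2H$. The constant $\lambda_1$ being fixed, (\ref{scales}) gives $d^2/(\ell+d)\ge c\lambda_2s$ and $A'\ge n^2-Cns$. Lemma \ref{lemgrow} then gives $Z(A')\lesssim Z(n^2)$. Adding the bounds from Proposition \ref{propreg} and (\ref{mflbd}), we find that
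$$P_n\big(\mlr\ge\lambda_2H\big)\le3e^{-2s}+e^{Cs-c\lambda_2s}\le e^{-s}$$
when $\lambda_2$ is large.

Finally, take $t_0\ge\max\{\lambda_2,1/\epsilon\}$ and $s=(t/t_0)^{3/2}\log n$. The assumed range of $t$ gives $\log n\le s\le\epsilon n$, and $n^{1/3}(\log n)^{2/3}t=t_0H$. The theorem follows. \qed

\begin{thebibliography}{99}

\bibitem{alex} K.~S. Alexander. Cube-root boundary fluctuations for droplets in random cluster models. \emph{Comm. Math. Phys.} 224 (2001), 733--781.

\bibitem{acc} K.~S. Alexander, J.~T. Chayes and L.~Chayes. The Wulff construction and asymptotics of the finite cluster distribution for two-dimensional Bernoulli percolation. \emph{Comm. Math. Phys.} 131 (1990), 1--50.

\bibitem{bdc} V.~Beffara and H.~Duminil-Copin. The self-dual point of the two-dimensional random-cluster model is critical for $q\ge1$. \emph{Probab. Theory Related Fields} 153 (2012), 511--542.

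\bibitem{bg} J.~van den Berg and A.~Gandolfi. BK-type inequalities and generalized random-cluster representations. \emph{Probab. Theory Related Fields} 157 (2013), 157--181.

\bibitem{bc} C.~Borgs and J.~T. Chayes. The covariance matrix of the Potts model: a random cluster analysis. \emph{J. Stat. Phys.} 82 (1996), 1235--1297.

\bibitem{civ} M.~Campanino, D.~Ioffe and Y.~Velenik. Fluctuation theory of connectivities for subcritical random cluster models. \emph{Ann. Probab.} 36 (2008), 1287--1321.

\bibitem{dp} L.~D'Alimonte and R.~Panis. Exact cube-root fluctuations in an area-constrained random walk model. arXiv:2311.12780.

\bibitem{dks} R.~Dobrushin, R.~Koteck\'y and S.~Shlosman. \emph{Wulff Construction: A Global Shape from Local Interaction.} American Mathematical Society, 1992.

\bibitem{grimmett} G.~Grimmett. \emph{The Random-Cluster Model.} Springer, 2006.

\bibitem{hamone} A.~Hammond. Phase separation in random cluster models I: uniform upper bounds on local deviation. \emph{Comm. Math. Phys.} 310 (2012), 455--509. arXiv:1001.1527.

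\bibitem{hamtwo} A.~Hammond. Phase separation in random cluster models II: the droplet at equilibrium, and local deviation lower bounds. \emph{Ann. Probab.} 40 (2012), 921--978.

\bibitem{hamthr} A.~Hammond. Phase separation in random cluster models III: circuit regularity. \emph{J. Stat. Phys.} 142 (2011), 229--276.

\bibitem{is} D.~Ioffe and R.~H. Schonmann. Dobrushin--Koteck\'y--Shlosman theorem up to the critical temperature. \emph{Comm. Math. Phys.} 199 (1998), 117--167.

\bibitem{ua} H.~B. Uzun and K.~S. Alexander. Lower bounds for boundary roughness for droplets in Bernoulli percolation. \emph{Probab. Theory Related Fields} 127 (2003), 62--88.

\end{thebibliography}
\end{document}
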